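# Full-range ultrastrong tunable coupler between superconducting LC resonators with exponentially small nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a flux-tunable coupler for two superconducting LC resonators and derive a limit on all couplers of its kind. One flux bias sweeps the coupling constant from $-G$ to $G$, for any $G$ below the instability at half the resonator frequency, while the resonator frequency stays fixed. The coupler consists of $2m$ transformer-coupled dc-SQUIDs whose nonlinear terms cancel through order $2m$ at every bias. We prove that its low-lying levels match those of two linearly coupled oscillators, with an error exponentially small in the total Josephson energy. For a junction array, the error falls only inversely with this energy. We also prove that a ground-state inductive coupler that is linear up to $n$ photons per resonator needs a total Josephson energy of $4\hbar Gn$ to leading order, and we give a circuit that attains this value. The results are theoretical and concern lossless lumped circuits.

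## I. Introduction

Superconducting circuits let the designer choose both the components of a quantum device and the connections between them. Annealers and simulators benefit from dense connections. One way to provide them is to attach qubits to resonators and couple the resonators to one another [1]. The desired Hamiltonian of two such resonators is

$$
\mathcal H_0/\hbar=\frac{\omega_\mathrm r}{2}\sum_{j=a,b}(p_j^2+x_j^2)+2g_\mathrm r x_ax_b ,\tag{1}
$$

where $x_a=(\hat a+\hat a^\dagger)/\sqrt2$ and $x_b=(\hat b+\hat b^\dagger)/\sqrt2$ are the flux quadratures. The normal coordinates $u_\pm=(x_a\pm x_b)/\sqrt2$ have frequencies $\omega_\pm=(\omega_\mathrm r^2\pm2g_\mathrm r\omega_\mathrm r)^{1/2}$, so the stable range is $|g_\mathrm r|<\omega_\mathrm r/2$.

Both ends of this range are useful. Qubits coupled longitudinally to the fluxes with strength $g_\mathrm q$ acquire the Ising interaction $4g_\mathrm rg_\mathrm q^2/(\omega_\mathrm r^2-4g_\mathrm r^2)$ [2]. This is about ten times larger at $g_\mathrm r/\omega_\mathrm r=0.45$ than at $0.2$.

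Following the proposal of Ref. [3], an rf-SQUID was used to tune $g_\mathrm r/2\pi$ from $-320$ to $37$ MHz [4]. Miyanaga *et al.* extended the range to $-1086$ to $604$ MHz, with $|g_\mathrm r|/\omega_\mathrm r\simeq0.20$ at the negative end [5]. To our knowledge this is still the widest range measured for two LC resonators, and recent proposals use the same element [6]. However, the range is asymmetric, and the resonator frequencies move with the bias. Equation (1) is also obtained only after linearizing the junction.

Several partial remedies are known. Bridge circuits give balanced couplings of either sign [7,8]. An array of $M$ cells dilutes the Kerr term by $1/M^2$ at a Josephson-energy cost proportional to $M^2$, and this is the standard way to gain dynamic range [9,10]. The linear inductive coupler is exactly linear when idle, but its remaining nonlinearity follows the same array law [11,12].

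The closest work to ours is that of Hua *et al.*, who cancel selected Taylor coefficients of a single mode by solving a Vandermonde system for parallel junction branches [13]. Fourier synthesis has also been proposed for Josephson potentials [14,15] and for linearizing SQUID voltage responses [16].

In this work, we combine balancing with harmonic cancellation and obtain a coupler for any closed interval inside the stable range. The new results are a nonperturbative bound showing that its error is exponentially small (Sec. III) and an asymptotically exact value for the Josephson energy that any such coupler needs (Sec. IV). Section V treats the off state and circuit imperfections.

## II. Physical system

Resonators A and B are identical, with impedance $Z$ and fluxes $\Phi_j=\sqrt{\hbar Z}\,x_j$. We fix a maximum coupling $G<\omega_\mathrm r/2$ and an integer $m\ge1$.

The coupler has two banks, $\sigma=\pm$, each containing $m$ symmetric dc-SQUIDs labeled $l=1,\dots,m$. SQUID $(l,\sigma)$ is connected across two secondary windings in series. One is on inductor A with turn ratio $lt$, and the other is on inductor B with turn ratio $\sigma lt$. The transformers are taken to be ideal until Sec. V. The phase across the SQUID is then

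$$
\theta_{l\sigma}=\frac{2\pi}{\Phi_0}\,lt\,(\Phi_a+\sigma\Phi_b)=2lk\,u_\sigma ,\qquad k=\frac{2\pi t}{\Phi_0}\sqrt{\frac{\hbar Z}{2}} ,\tag{2}
$$

where $\Phi_0$ is the flux quantum.

The two SQUIDs with index $l$ have equal capacitance $C_l$. Their charging energies add to $C_ll^2t^2(\dot\Phi_a^2+\dot\Phi_b^2)$, which has no cross term. We include this contribution in the definitions of $\omega_\mathrm r$ and $Z$.

Each junction of SQUID $(l,\sigma)$ has Josephson energy $\hbar G|e_l|/2k^2$, where

$$
e_l=\frac{(-1)^{l+1}}{l^2}\binom{2m}{m-l}\Big/\binom{2m}{m}.\tag{3}
$$

Up to a factor of two, these are the classical central-difference weights for a second derivative [17]. Since $|e_l|<1/l^2$, the Josephson energies of all junctions sum to

$$
\mathcal E=\frac{2\hbar G}{k^2}\sum_{l=1}^m|e_l|<\frac{\pi^2\hbar G}{3k^2}.\tag{4}
$$

A common reduced flux $\varphi_\mathrm{ex}$ threads the SQUID loops and shifts the two junction phases by $\pm\varphi_\mathrm{ex}/2$. A fixed flux of $0$ or $\Phi_0/2$ in each winding loop sets the sign of that SQUID's energy. We choose the signs so that this energy is $-\sigma\hbar g_\mathrm re_lk^{-2}\cos(2lku_\sigma)$, with

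$$
g_\mathrm r=G\cos(\varphi_\mathrm{ex}/2).\tag{5}
$$

The Hamiltonian of the whole circuit is therefore $\mathcal H=\mathcal H_++\mathcal H_-$, where

$$
\mathcal H_\sigma/\hbar=\frac{\omega_\mathrm r}{2}(p_\sigma^2+u_\sigma^2)+\sigma g_\mathrm rf(u_\sigma),\qquad
f(u)=\frac1{k^2}\sum_{l=1}^me_l(1-\cos2lku).\tag{6}
$$

The constant terms in $f$ cancel between the banks. No cosine has been expanded, and no rotating wave approximation has been made.

If $f(u)$ were $u^2$, Eq. (6) would equal Eq. (1), because $u_+^2-u_-^2=2x_ax_b$. To bound the remainder $r(u)=u^2-f(u)$, we use the binomial identity

$$
\gamma_m\sin^{2m}\theta=1-2\sum_{l=1}^ml^2e_l\cos2l\theta,\qquad\gamma_m=4^m\Big/\binom{2m}{m}.
$$

It gives

$$
r''(u)=2\gamma_m\sin^{2m}(ku),\qquad r(0)=r'(0)=0.\tag{7}
$$

Integrating twice and using $|\sin ku|\le k|u|$, we obtain, for all real $u$,

$$
0\le r(u)\le c_mk^{2m}u^{2m+2},\qquad c_m=\frac{\gamma_m}{(m+1)(2m+1)}\le\frac13 .\tag{8}
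$$

The last inequality holds because $c_1=1/3$ and $c_m$ decreases with $m$.

We also need $f\ge0$. On $[0,\pi/2k]$, the derivative $f'$ is concave by Eq. (7) and vanishes at both ends by Eq. (6). It is therefore nonnegative there. Since $f$ is even with period $\pi/k$,

$$
0\le f(u)\le u^2 .\tag{9}
$$

Thus the potential has its unique global minimum at the origin for every bias. Its expansion there agrees with Eq. (1) through order $2m+1$, and $\omega_\mathrm r$ is independent of $g_\mathrm r$.

## III. Energy spectrum

Cancelling Taylor coefficients does not by itself control the spectrum, because the soft mode spreads out as $|g_\mathrm r|$ approaches $\omega_\mathrm r/2$. Let

$$
\kappa=2|g_\mathrm r|/\omega_\mathrm r,\qquad\lambda=1-\kappa,\qquad(z)_q=z(z+1)\cdots(z+q-1).
$$

We show that the exact eigenvalues $E_0^\sigma<E_1^\sigma<\cdots$ of $\mathcal H_\sigma$ satisfy, for every $n$, $m$, $k$ and bias,

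$$
\sum_{j=0}^n\Big|E_j^\sigma-\hbar\omega_\sigma\big(j+\tfrac12\big)\Big|\le\Delta_n\equiv
\frac{\hbar|g_\mathrm r|\,c_mk^{2m}}{\lambda^{(m+1)/2}}\sum_{j=0}^n(2j+1)_{m+1}.\tag{10}
$$

We work in units $\hbar\omega_\mathrm r=1$. For either mode, the exact and harmonic Hamiltonians form a pair $A$ and $B=A+\kappa r/2\ge A$. For the soft mode ($\sigma g_\mathrm r\le0$), $A$ is the harmonic one. For the stiff mode ($\sigma g_\mathrm r>0$), $A$ is the exact one.

The min-max principle gives $E_j(B)\ge E_j(A)$. Ky Fan's principle [18] states that the sum of the lowest $n+1$ eigenvalues of $B$ is at most the sum of its expectation values in any $n+1$ orthonormal states. Taking the eigenstates $\psi_j$ of $A$ and using Eq. (8), we find

$$
\sum_{j=0}^n|E_j(B)-E_j(A)|\le\frac\kappa2c_mk^{2m}\sum_{j=0}^n\langle\psi_j|u^{2m+2}|\psi_j\rangle .\tag{11}
$$

Appendix A proves the following moment bound. If $W(u)\ge\Omega^2u^2/2$, and an eigenstate of $p^2/2+W$ has energy at most $\nu\Omega/2$ with $\nu\ge1$, then

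$$
\langle u^{2q}\rangle\le(\nu)_q/\Omega^q .\tag{12}
$$

For the soft mode we apply it with $\Omega=\sqrt\lambda$ and $\nu=2j+1$. For the stiff mode, Eq. (9) allows $\Omega=1$, and $A\le B$ allows $\nu=(2j+1)\sqrt{1+\kappa}$. Since $1+\kappa\le1/\lambda$, both cases give

$$
\langle u^{2m+2}\rangle\le(2j+1)_{m+1}\,\lambda^{-(m+1)/2}.
$$

Inserting this in Eq. (11) proves Eq. (10).

Now let $\lambda_G=1-2G/\omega_\mathrm r$ and choose the turn ratio so that $k^2=\sqrt{\lambda_G}/m$. Using $m!\le e\sqrt m\,(m/e)^m$ in Eq. (10), we obtain, over the whole tuning range,

$$
\mathcal E<\frac{\pi^2\hbar G}{3\sqrt{\lambda_G}}\,m,\qquad
\Delta_n\le\frac{\hbar G}{\sqrt{\lambda_G}}\,\frac{(n+1)(2n+m+1)^{2n+1}\sqrt m}{(2n)!}\;e^{-m}.\tag{13}
$$

For any fixed set of levels, the number of SQUIDs and the Josephson energy therefore grow only as the logarithm of the inverse error.

The dynamics is controlled in the same way. Let $\psi=|n_+,n_-\rangle$ be an eigenstate of $\mathcal H_0$. Duhamel's formula bounds the error after a time $\tau$ by $\tau\|(\mathcal H-\mathcal H_0)\psi\|/\hbar$. Equations (8) and (12) then give

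$$
\big\|(e^{-i\mathcal H\tau/\hbar}-e^{-i\mathcal H_0\tau/\hbar})\psi\big\|\le
\frac{|g_\mathrm r|\tau\,c_mk^{2m}}{\lambda^{(m+1)/2}}\sum_{\sigma}\sqrt{(2n_\sigma+1)_{2m+2}} .\tag{14}
$$

With the above choice of $k$, this falls as $(2/e)^m$ times a power of $m$.

Table I evaluates the bounds for $\omega_\mathrm r/2\pi=6.5$ GHz, $G=0.45\,\omega_\mathrm r$ and $k=0.05$. This $k$ corresponds to $t=1/4$ and a resonator inductance of about 2 nH, so the resonators are similar to those of Ref. [5]. The coupling $g_\mathrm r/2\pi$ runs from $-2925$ to $2925$ MHz.

**Table I.** Values of Eqs. (4) and (10), rounded up. The bounds hold at every bias.

| $m$ | SQUIDs | $\mathcal E/h$ (THz) | $\Delta_0/h$ | $\Delta_2/h$ |
|---|---|---|---|---|
| 1 | 2 | 1.17 | 49 MHz | 1.1 GHz |
| 2 | 4 | 1.66 | 0.62 MHz | 29 MHz |
| 3 | 6 | 1.95 | 13 kHz | 1.1 MHz |
| 4 | 8 | 2.14 | 0.36 kHz | 53 kHz |
| 6 | 12 | 2.40 | 0.56 Hz | 0.21 kHz |

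The case $m=1$ has one cosine per mode, which is also the potential of a uniform array. First-order perturbation theory gives its soft-mode anharmonicity at $|g_\mathrm r|=G$ as $(\hbar G)^2/\lambda_G\mathcal E$. At $\mathcal E/h=2.14$ THz, a total critical current of 4.3 μA, this is 40 MHz. The $m=4$ circuit uses the same Josephson energy, and its anharmonicity is at most $2\Delta_2/h<0.11$ MHz.

## IV. Limit on ultrastrong coupling between resonators

We next ask whether another circuit could do better. Consider any lumped network of capacitors, linear self- and mutual inductances, ideal transformers and tunnel junctions, tuned by static fluxes. Let $x=(x_a,x_b)$ be the resonator fluxes measured from the operating point, and let $y$ denote all other fluxes. The potential energy is

$$
Q(x,y)-\sum_iE_{\mathrm Ji}\cos\theta_i,\qquad\mathcal E=\sum_iE_{\mathrm Ji}.\tag{15}
$$

Here $Q$ is a nonnegative quadratic polynomial whose second-order part does not depend on the bias.

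As in Ref. [5], the coupler is assumed to remain in its ground state. The resonators then see a potential $U(x)$. It may be defined as the minimum of Eq. (15) over $y$, or as the quantum ground-state energy of $y$ at fixed $x$ [19,20]. Our argument covers both definitions. It does not cover metastable flux states, microwave-driven couplers, or interactions carried by the kinetic energy.

Let $U_g$ be the potential in Eq. (1) with $g_\mathrm r=g$. We say that the network has range $G$ and error $\varepsilon$ up to $n$ photons if the following holds. For each $g\in[-G,G]$, there are a bias and a constant $c$ such that $D=U-U_g-c$ obeys

$$
\big\|D\,|\alpha,\beta\rangle\big\|\le\varepsilon\quad\text{for all coherent states with }|\alpha|^2,|\beta|^2\le n .\tag{16}
$$

Let $\mathcal E_{\min}$ be the infimum of $\mathcal E$ over all such networks. For $0<\varepsilon\le\hbar G$ we prove

$$
2\hbar G\big[(\sqrt{2n}+s)^2-1\big]\le\mathcal E_{\min}\le2\hbar G(\sqrt{2n}+s')^2,\tag{17}
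$$

where

$$
\operatorname{erfc}s=\frac{\varepsilon}{\hbar G},\qquad s'^2=2\ln\frac{4\sqrt{4n+1}\,\hbar G}{\varepsilon}.
$$

In particular, as $n\to\infty$ with $\ln(\hbar G/\varepsilon)=o(n)$,

$$
\mathcal E_{\min}=4\hbar Gn\,[1+o(1)].\tag{18}
$$

*Lower bound.* Deleting the cosines from Eq. (15) changes the minimum, or the ground-state energy, by at most $\mathcal E$. Hence $U=U_\mathrm{lin}+V$ with $|V|\le\mathcal E$, where $U_\mathrm{lin}$ belongs to the remaining linear network.

Completing the square gives $Q=Q_0(x)+Q_1(y-y_0(x))$, with $Q_1$ a nonnegative quadratic form. The shift $y_0$ affects neither the minimum nor the ground-state energy. (Periodic island phases do not appear in $Q$ and are not shifted.) Thus $U_\mathrm{lin}$ equals $Q_0$ plus a constant.

The second-order part of $Q_0$ is a Schur complement of that of $Q$, so it does not depend on the bias. Write its mixed term as $2\hbar g_0x_ax_b$, and choose $g=\pm G$ so that $|g-g_0|\ge G$.

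Now take the part of $D$ that is odd in both variables,

$$
\tilde D(x_a,x_b)=\frac14\sum_{\sigma,\sigma'=\pm}\sigma\sigma'D(\sigma x_a,\sigma'x_b).
$$

This operation removes every term of $U_\mathrm{lin}-U_g-c$ except the mixed one, and it does not increase the bound on $V$. Therefore

$$
|\tilde D|\ge2\hbar G|x_ax_b|-\mathcal E .\tag{19}
$$

The state $|\sqrt n,\sqrt n\rangle$ has probability density $\pi^{-1}\exp[-(x_a-\sqrt{2n})^2-(x_b-\sqrt{2n})^2]$. This state and its three mirror images all satisfy Eq. (16). The triangle inequality then gives $\|\tilde D|\sqrt n,\sqrt n\rangle\|\le\varepsilon$.

The quadrant $x_a,x_b\ge\sqrt{2n}+s$ has probability $(\operatorname{erfc}s)^2/4$. Restricting the norm to this quadrant and using Eq. (19), we find

$$
\varepsilon\ge\tfrac12\operatorname{erfc}(s)\big[2\hbar G(\sqrt{2n}+s)^2-\mathcal E\big].
$$

With $\operatorname{erfc}s=\varepsilon/\hbar G$, this is the left inequality of Eq. (17).

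*Upper bound.* Let $X=\sqrt{2n}+s'$, and let $T$ be the triangle wave of period $4X$ with $T(x)=x$ for $|x|\le X$. Its Fourier series is

$$
T(x)=\sum_{i\ge0}b_i\sin q_ix,\qquad b_i=\frac{8X(-1)^i}{\pi^2(2i+1)^2},\qquad q_i=\frac{(2i+1)\pi}{2X}.
$$

Its coefficients obey $\sum_i|b_i|=X$, the property that also underlies Riesz's proof of Bernstein's inequality [21]. We synthesize the interaction

$$
2\hbar g\,T(x_a)T(x_b)=\hbar g\sum_{i,j}b_ib_j\big[\cos(q_ix_a-q_jx_b)-\cos(q_ix_a+q_jx_b)\big].\tag{20}
$$

Each cosine is one SQUID with two windings, as in Sec. II. The SQUIDs again come in pairs whose capacitive cross terms cancel, and Eq. (5) tunes them all together. Their total Josephson energy is $2\hbar G(\sum_i|b_i|)^2=2\hbar GX^2$.

To bound the error, note that $|T(x)|\le|x|$ and $|T(x)-x|\le2\max(|x|-X,0)$. In any state allowed by Eq. (16), each quadrature is Gaussian with variance $1/2$ and a mean of magnitude at most $\sqrt{2n}$. Its root-mean-square values therefore satisfy $\|x\|^2\le2n+1/2$ and

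$$
\|T(x)-x\|^2\le\frac8{\sqrt\pi}\int_0^\infty w^2e^{-(w+s')^2}dw<2e^{-s'^2}.
$$

The error is

$$
D=2\hbar g\big\{[T(x_a)-x_a]\,T(x_b)+x_a\,[T(x_b)-x_b]\big\}.
$$

The two quadratures are independent, so

$$
\|D|\alpha,\beta\rangle\|<4\hbar G\sqrt{4n+1}\,e^{-s'^2/2}=\varepsilon .
$$

The margin in this strict inequality is uniform in $\alpha$, $\beta$ and $g$, and Eq. (20) converges uniformly. A finite truncation therefore also satisfies Eq. (16), with less Josephson energy. This completes the proof of Eq. (17).

Setting $n=0$ in the lower bound shows that every network obeys

$$
\varepsilon\ge\hbar G\operatorname{erfc}\sqrt{1+\mathcal E/2\hbar G}.\tag{21}
$$

Thus $\varepsilon$ cannot fall faster than exponentially in $\mathcal E$. The upper bound attains $\varepsilon=4\hbar G\,e^{-\mathcal E/4\hbar G}$. The two exponents differ by a factor of two, and we have not closed this gap.

The simpler circuit of Sec. II is optimal up to a constant factor. In the states of Eq. (16), $u_\sigma$ is Gaussian with variance $1/2$ and a mean of magnitude at most $2\sqrt n$. A centered Gaussian of this variance has $2q$-th moment at most $q^q$. Minkowski's inequality then gives $\|u_\sigma^{2m+2}\|\le R^{2m+2}$, with $R=2\sqrt n+\sqrt{2m+2}$. Choosing $k=1/2R$ in Eqs. (4) and (8), we obtain

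$$
\varepsilon\le\hbar GR^24^{-m},\qquad\mathcal E<\tfrac43\pi^2\hbar GR^2 .\tag{22}
$$

Hence $O(\ln[(n+2)\hbar G/\varepsilon])$ SQUIDs suffice, and $\mathcal E$ has the order $\hbar G[n+\ln(\hbar G/\varepsilon)]$ that Eq. (17) requires.

## V. Coupling off and imperfections

At $\varphi_\mathrm{ex}=\pi$, every Josephson term in Eq. (6) vanishes, and the circuit is exactly two uncoupled linear resonators.

This property survives the leakage inductance of real transformers. Leakage makes each phase an independent variable, $\theta_{l\sigma}=2lku_\sigma+y_{l\sigma}$, and adds a positive quadratic energy in $y$. Suppose that the linear network is symmetric under exchanging A and B and under reversing the flux of B.

The first symmetry reverses only $(u_-,\theta_{l-})$, so it forbids bilinear terms between the two banks. The second exchanges the banks, so their quadratic Hamiltonians are the same function $h$. At the off point,

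$$
\mathcal H=h(u_+,\theta_+)+h(u_-,\theta_-)=h(x_a,\theta_a)+h(x_b,\theta_b),\tag{23}
$$

where $\theta_{a,b}=(\theta_+\pm\theta_-)/\sqrt2$. The two sides are therefore uncoupled at all frequencies.

Away from the off point, leakage adds to the error in Eq. (10). Appendix B proves two statements about it. First, the quantum levels converge to those of Eq. (6) as the leakage goes to zero. Second, at small nonzero leakage, trimming the individual SQUID fluxes restores the cancellation through order $2m$ exactly in the classical potential.

The cancellation also needs accurate weights. Suppose that each $e_l$ has a relative error of at most $\delta$. This shifts the quadratic term. Since $|1-\cos z-z^2/2|\le z^4/24$, it also adds a nonlinear term of magnitude at most

$$
\tfrac23\,\delta\,\hbar|g_\mathrm r|k^2u_\sigma^4\sum_ll^4|e_l| .\tag{24}
$$

For $m=4$, this is about $7.3\,\delta$ times the quartic term of the $m=1$ circuit at the same $k$. Trimming to $\delta=10^{-3}$ thus keeps a hundredfold suppression.

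In a real device, such errors would set a floor above the smallest entries of Table I. We have not analyzed asymmetry within a SQUID, loss, or flux noise.

## VI. Conclusion

We have designed a coupler that tunes the interaction between two LC resonators over any closed interval inside $|g_\mathrm r|<\omega_\mathrm r/2$, with a fixed resonator frequency and an exact off point. Its deviation from linear coupling is exponentially small in the Josephson energy, which improves on the inverse law of junction arrays. No ground-state inductive coupler can beat an exponential law for the error defined in Eq. (16). The minimum Josephson energy for range $G$ and $n$ photons is asymptotically $4\hbar Gn$.

The circuit has not been built or simulated, so the comparison with Ref. [5] is between a proved circuit model and a measurement. An experiment would need tightly coupled thin-film transformers and individually trimmed SQUIDs.

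## Appendix A: Moments of the eigenstates

Let $\psi$ be a real normalized eigenfunction of $p^2/2+W$ with energy $E\le\nu\Omega/2$, where $W\ge\Omega^2u^2/2$ and $\nu\ge1$. Such eigenfunctions decay faster than any power. Following Agmon's method [22], we multiply the eigenvalue equation by $u^{2q}\psi$ and integrate by parts:

$$
\frac12\int[(u^q\psi)']^2du+\int(W-E)u^{2q}\psi^2du=\frac{q^2}2\int u^{2q-2}\psi^2du .\tag{A1}
$$

Dropping the first term and writing $M_q=\Omega^q\langle u^{2q}\rangle$, we obtain $M_0=1$, $M_1\le\nu$, and

$$
M_{q+1}\le\nu M_q+q^2M_{q-1}.
$$

If $M_q\le(\nu)_q$ and $M_{q-1}\le(\nu)_{q-1}$, then

$$
M_{q+1}\le(\nu)_q\Big[\nu+\frac{q^2}{\nu+q-1}\Big]\le(\nu)_q(\nu+q)=(\nu)_{q+1}.
$$

Equation (12) follows by induction.

## Appendix B: Finite leakage inductance

With the symmetries of Sec. V, each bank can be treated separately. In units $\hbar\omega_\mathrm r=1$, its potential is, up to a constant,

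$$
\frac{u^2}2-\sum_{l=1}^mJ_l\cos(w_lu+y_l)+\frac{y^{\mathsf T}\Lambda y}{2\ell},\qquad w_l=2lk .\tag{B1}
$$

Here $J_l$ are the signed SQUID energies, $\Lambda$ is a fixed positive definite matrix, and $\ell$ measures the leakage. We keep $m$, $k$ and the capacitances fixed.

*Quantum levels.* The kinetic energy is a positive definite form in $(\dot u,\dot y)$ that reduces to the ideal one at $\dot y=0$. A linear substitution $v=u+d\cdot y$ therefore separates it into the ideal kinetic energy of $v$ and a kinetic energy $K_y$ of $y$.

Write the first two terms of Eq. (B1) as $F(v,y)$. Then $F(v,0)$ is the ideal potential, and $F$ has bounded second derivatives. Hence there are constants $C$ and $C'$ such that, for $0<\eta\le1$,

$$
|F(v,y)-F(v,0)|\le C\big[(1+|v|)|y|+|y|^2\big]\le\eta(1+v^2)+C'|y|^2/\eta .
$$

The full Hamiltonian thus lies between the two separable operators

$$
\big[\mathcal H_\sigma\pm\eta(1+v^2)\big]+\Big[K_y+\frac{y^{\mathsf T}\Lambda y}{2\ell}\pm\frac{C'}\eta|y|^2\Big].\tag{B2}
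$$

Equation (9) gives $v^2\le2\mathcal H_\sigma/\lambda$, so each level of the first bracket is within $O(\eta)$ of the ideal one. Take $\eta=\ell^{1/4}$. The second bracket is then an oscillator with a gap of order $\ell^{-1/2}$. Its ground-state energies for the two signs differ by $O(\ell^{1/2}/\eta)=O(\ell^{1/4})$.

By the min-max principle, each fixed level equals the ideal one up to a common constant and an error $O(\ell^{1/4})$. We do not claim that this rate is optimal.

*Trimming.* For small $\ell$, Eq. (B1) is strictly convex in $y$. Its minimizer solves

$$
y=-\ell\Lambda^{-1}I,\qquad I_l=J_l\sin(w_lu+y_l).
$$

By the implicit function theorem, this solution is analytic in $(u,J,\ell)$, including at $\ell=0$. The leakage energy there is $\ell I^{\mathsf T}\Lambda^{-1}I/2$, so the minimized potential is also analytic. It is even in $u$.

At $\ell=0$, its Taylor coefficients of orders $2,4,\dots,2m$ are affine functions of $J$. Up to nonzero row factors, their Jacobian is $(w_l^{2i})_{i,l=1}^m$. This matrix is invertible because the $w_l^2$ are distinct and nonzero, as in the Vandermonde argument of Ref. [13].

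A second use of the implicit function theorem gives energies $J_l(\ell)=J_l(0)+O(\ell)$ for which all these coefficients take their ideal values. The range of allowed $\ell$ can be chosen uniformly for $|g_\mathrm r|\le G$, by compactness. Slightly enlarged SQUIDs with separate flux trims can supply these energies.
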